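\documentclass[10pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\RR}{\mathbb{R}}
\nc{\CC}{\mathbb{C}}
\nc{\G}{\mathsf{G}}
\nc{\fg}{\mathfrak{g}}
\nc{\fn}{\mathfrak{n}}
\nc{\fa}{\mathfrak{a}}
\nc{\fs}{\mathfrak{s}}
\nc{\fk}{\mathfrak{k}}
\nc{\W}{\mathcal{W}}
\nc{\Ric}{\operatorname{Ric}}
\nc{\ric}{\operatorname{ric}}
\nc{\Rm}{\operatorname{Rm}}
\nc{\tr}{\operatorname{tr}}
\nc{\ad}{\operatorname{ad}}
\nc{\Ad}{\operatorname{Ad}}
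\nc{\Id}{\operatorname{Id}}
\nc{\gr}{\operatorname{gr}}
\nc{\Hess}{\operatorname{Hess}}
\nc{\dv}{\operatorname{div}}
\nc{\la}{\langle}
\nc{\ra}{\rangle}

\title[Immortality and unique blowdowns]{Immortality and unique blowdowns for Ricci flows on twisted principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all invariant Ricci flows on a twisted principal \(\G\)-bundle over \(S^1\) are immortal precisely when the universal cover of \(\G\) is contractible, and that they are then type III. If \(\G\) is nilpotent, or more generally solvable of real type, then \(g(t)/t\) converges on the universal cover, without passing to a subsequence, to a solvsoliton determined by \(\G\) and the monodromy. We also find the growth rate of the base. The proofs combine a blowup argument with an expander entropy whose weights come from geometric invariant theory.
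\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A solution of the \textit{Ricci flow}
\[
\frac{\partial g}{\partial t}=-2\ric_g,\qquad g(0)=g_0,
\]
is \textit{immortal} if it is defined on \([0,\infty)\), and \textit{type III} if in addition its curvature is \(O(1/t)\). For such a solution one asks whether the \textit{blowdowns} \(g(t)/t\) converge on the universal cover, and whether the limit depends on \(g_0\).

Much is known for homogeneous flows. Those on spaces covered by \(\RR^n\) are immortal \cite{Laf} and type III \cite{BLS}, and their blowdowns subconverge to expanding solitons \cite{BL18}. A solvable Lie algebra is of \textit{real type} if each \(\ad Y\) is either nilpotent or has an eigenvalue with non-zero real part. We allow abelian algebras, so the class contains all nilpotent and all completely solvable algebras. B\"ohm--Lafuente proved that on groups of real type the limit is unique and independent of the initial left-invariant metric \cite{BL19}. For homogeneous flows beyond real type, see the recent preprint \cite{Hom}.

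The simplest inhomogeneous flows with local symmetry live on \textit{twisted principal bundles} over \(S^1\). These are mapping tori of automorphisms of a Lie group \(\G\), and a metric is \textit{invariant} if the local \(\G\)-actions preserve it. Lott--\v{S}e\v{s}um treated \(\G=\mathsf{T}^2\) \cite{LS}, and Gindi--Streets and Gindi studied Heisenberg and other nilpotent fibres \cite{GS,Gin}. The closest earlier work is that of Wood \cite{Wood}. For nilpotent \(\G\), Wood proves that invariant flows are immortal and type III, that the blowdowns converge to a solvsoliton along \emph{some} sequence of times, and that the rescaled base collapses when the monodromy is unipotent. This leaves open which other fibres give immortal flows, whether the whole family of blowdowns converges, and what the limit is.

Our first theorem answers the first question.

\begin{maintheorem}\label{thm:A}
Let \(\G\) be a connected Lie group of dimension \(n\), and let \(M\to S^1\) be a twisted principal \(\G\)-bundle. If the universal cover of \(\G\) is contractible, then every invariant Ricci flow on \(M\) is immortal and satisfies
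\[
|\Rm_{g(t)}|\le \frac{C(n)}{t}.
\]
Otherwise, some invariant Ricci flow on \(M\) becomes singular in finite time.
\end{maintheorem}

Theorem \ref{thm:A} covers all solvable groups, and also groups such as \(\mathsf{SL}_2(\RR)\). The maximum principle estimates of \cite{Wood} use that the Ricci tensor of a nilmanifold is a moment map, which is false for general fibres. We use instead that the fibres have non-positive scalar curvature \cite{BB}. After a blowup, this forces them to be almost totally geodesic and almost Ricci flat, and the gap theorem of B\"ohm--Lafuente--Simon \cite{BLS} gives a contradiction.

To describe the limit, suppose that the Lie algebra \(\fg\) of \(\G\) is solvable of real type. The monodromy of \(M\) is an automorphism of \(\fg\), defined up to inner automorphisms. We pass to a finite cover of the base so that the monodromy and \(\Ad(\G)\) are simultaneously triangular over \(\CC\). This does not change the universal cover \(\tilde M\), and it is unnecessary when \(\G\) is nilpotent. Choose a representative \(P_0\) of the monodromy whose eigenvalues \(z_1,\dots,z_n\) minimise
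\[
\kappa=\Big(\sum_{j=1}^n\log^2|z_j|\Big)^{1/2}.
\]
For nilpotent \(\G\), any representative will do. Let \(\delta_0\) be the logarithm of the product of the hyperbolic and unipotent Jordan factors of \(P_0\). It is a derivation with real eigenvalues, and
\[
\fs=\RR\xi\ltimes\fg,\qquad [\xi,U]=\delta_0U,
\]
is again of real type. Let \(\Sigma(\fs)\) be the solvsoliton to which the blowdowns of left-invariant Ricci flows on the simply-connected group of \(\fs\) converge. Subsection \ref{sub:soliton} constructs it algebraically.

\begin{maintheorem}\label{thm:B}
Let \(\G\) be solvable of real type, for instance nilpotent. For every invariant Ricci flow \(g(t)\) on a twisted principal \(\G\)-bundle \(M\to S^1\), and every choice of points \(p_t\in\tilde M\),
\[
\big(\tilde M,\ t^{-1}\tilde g(t),\ p_t\big)\underset{t\to\infty}{\longrightarrow}\Sigma(\fs)
\]
in the smooth pointed Cheeger--Gromov topology. In particular, the limit is independent of the initial metric.
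\end{maintheorem}

The main tool is a monotone functional. It is the expander entropy of Feldman--Ilmanen--Ni and Lott \cite{FIN,Lott}, with the volume of the fibres weighted as in the \(\beta\)-volume of B\"ohm--Lafuente \cite{BL18,BL23}. Related ideas appear in Lafuente--Thompson's work on solitons with nilpotent symmetry \cite{LT}, and Gindi gave a different extension of Lott's functional \cite{Gin}. When the base does not collapse, the entropy is bounded and identifies the limit. When it collapses, we take a logarithm of the holonomy to produce an approximate homogeneous Ricci flow on the fixed algebra \(\fs\). We then show that the convergence theorem of \cite{BL19} holds for approximate flows.

Our last theorem determines when, and how fast, the rescaled base collapses.

\begin{maintheorem}\label{thm:C}
In the setting of Theorem \ref{thm:B}, the length \(\ell(t)\) of the base satisfies
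\[
\lim_{t\to\infty}\frac{\ell(t)}{\sqrt t}=\sqrt2\,\kappa .
\]
If \(\kappa=0\), then \(\ell(t)=t^{(1-d)/2+o(1)}\). Here \(d\in\mathbb{Q}_{>0}\) is the largest weight for which the term \(V_d\) of the canonical filtration of \(\fs\) (Subsection \ref{sub:GIT}) is not contained in \(\fg\).
\end{maintheorem}

For nilpotent fibres, the rescaled base therefore collapses if and only if all eigenvalues of the monodromy have modulus one.

\begin{example}
Let \(\G=\RR^2\) and \(P_0=\lambda\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\) with \(\lambda>0\). If \(\lambda\ne1\), the limit is hyperbolic \(3\)-space and \(\ell(t)\sim2|\log\lambda|\sqrt t\). If \(\lambda=1\), then \(\fs\) is the Heisenberg algebra, with weights \(\frac23\) and \(\frac43\). The limit is the \({\rm Nil}\) soliton and \(\ell(t)=t^{1/6+o(1)}\).
\end{example}

We do not prove convergence for the remaining fibres of Theorem \ref{thm:A}, such as \(\mathsf{E}(2)\) and \(\mathsf{SL}_2(\RR)\). For these groups a curvature bound does not control the Lie bracket, which our compactness and entropy bounds require.

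\section{Preliminaries}

\subsection{Invariant metrics over a circle}
From now on \(\G\) is the simply-connected group with Lie algebra \(\fg\). The local actions lift to a free and proper action of \(\G\) on \(\tilde M\) with orbit space \(\RR\), which we write on the left. Let \(\tau\) be a deck transformation over a generator of \(\pi_1(S^1)\). It normalises \(\G\), and the invariant metrics on \(M\) are the metrics on \(\tilde M\) invariant under \(\Gamma=\G\rtimes\la\tau\ra\). The representatives of the monodromy are the automorphisms \(\Ad\gamma\) with \(\gamma\in\G\tau\).

Since \(\tilde M/\Gamma=S^1\), invariant metrics are complete with bounded curvature. We always take the complete Ricci flow with bounded curvature. It is unique, hence invariant, and it continues as long as the curvature stays bounded \cite{Shi,CZ}.

For \(U\in\fg\), let \(U^\#\) be the corresponding Killing field. Each \(x\in\tilde M\) gives an inner product \(h_x(U,V)=g(U^\#,V^\#)(x)\) on \(\fg\), and the orbit of \(x\) is isometric to \(\G\) with the left-invariant metric \(h_x\). Writing \(P\cdot h=h(P^{-1}\cdot,P^{-1}\cdot)\), we have \(h_{\gamma x}=\Ad\gamma\cdot h_x\) for \(\gamma\in\Gamma\).

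Let \(X\) be the unit normal field of the orbits, pointing in the direction in which \(\tau\) moves them. Its integral curves \(c(s)\) are geodesics. Given \(c\), there is a unique \(\gamma\in\G\tau\) with \(\gamma c(s)=c(s+\ell)\), and we call \(P=\Ad\gamma\) the \textit{holonomy}. The map \((s,\mathsf x)\mapsto\mathsf x\,c(s)\) identifies
\begin{equation}\label{eq:triv}
(\tilde M,g)\cong(\RR\times\G,\ ds^2+h_s),\qquad h_{s+\ell}=P\cdot h_s .
\end{equation}
Primes denote \(s\)-derivatives, and hats denote intrinsic quantities of the fibres. The shape operator is \(L=\frac12h^{-1}h'\), its covariant derivative along \(X\) is \(L'\), and we put \(m=\tr L\). The Riccati and Gauss equations give
\begin{gather}
L'+L^2=-\Rm(\cdot,X)X,\label{eq:riccati}\\
\ric(X,X)=-m'-|L|^2,\qquad \Ric^{\rm vert}=\hat\Ric-L'-mL,\label{eq:ric}\\
R=\hat R-2m'-m^2-|L|^2.\label{eq:scal}
\end{gather}

\begin{lemma}\label{lem:L}
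If the sectional curvatures lie in \([-K,K]\), then the eigenvalues of \(L\) lie in \([-\sqrt K,\sqrt K]\). Bounds on \(\Rm\) and its covariant derivatives give bounds on all covariant derivatives of \(L\) along \(X\).
\end{lemma}

\begin{proof}
By periodicity, \(|\la LU,U\ra|\) attains its maximum over all unit vertical vectors, and it does so at an eigenvector \(U\). Extend \(U\) by parallel transport along \(X\). Then \(\la L'U,U\ra=0\) at the maximum, so \(|LU|^2\le K\) by \eqref{eq:riccati}. For the second claim, differentiate \eqref{eq:riccati}.
\end{proof}

\subsection{Filtered Lie algebras}
Let \(h\) be an inner product on a Lie algebra \((\fg,\mu)\). Write \(\pi\) for the action of \({\rm End}(\fg)\) on tensors, so that \(\pi(E)\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)\), and write \(S(E)=\frac12(E+E^*)\). The Ricci endomorphism of the left-invariant metric is \cite[7.38]{Besse}
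\begin{equation}\label{eq:ricstar}
\Ric^\star-S(\ad H),\qquad\text{where}\quad \Ric^\star=M_\mu-\tfrac12B,\quad \la M_\mu,E\ra=\tfrac14\la\pi(E)\mu,\mu\ra .
\end{equation}
Here \(B\) is the Killing form and \(\la H,U\ra=\tr\ad U\). We set \(R^\star=\tr\Ric^\star\), which is the scalar curvature plus \(|H|^2\).

By a \textit{filtration} we mean a decreasing family of subspaces \((V_a)_{a\ge0}\) with \(V_0=\fg\) and \([V_a,V_{a'}]\subset V_{a+a'}\), such that the dimensions of the quotients \(\gr_a=V_a/V_{>a}\) add up to \(\dim\fg\). The \textit{weights} are the numbers \(a\) with \(\gr_a\neq0\). An inner product \(h\) induces inner products \(h_a\) on \(\gr_a\). It also defines the symmetric endomorphism \(D\) that equals \(a\) on the orthogonal complement of \(V_{>a}\) in \(V_a\). Set
\[
\Lambda=\Id-D,\qquad b(h)=-\frac12\sum_a(1-a)\log\det h_a ,
\]
where determinants are taken in fixed bases. For symmetric \(E\),
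\begin{equation}\label{eq:db}
db_h\big(h(E\cdot,\cdot)\big)=-\tfrac12\la\Lambda,E\ra .
\end{equation}
The following computations go back to Heber and Lauret \cite{Heber,Lau10,Lau11}.

\begin{lemma}\label{lem:filtered}
Let \(\fg\) be a filtered Lie algebra with an inner product.
\begin{enumerate}[(a)]
\item We have \(\la\Ric^\star,D\ra\ge0\), with equality if and only if \(D\) is a derivation.
\item Suppose that \(D\) is a derivation and that \(\fn=V_{>0}\) contains \([\fg,\fg]\). Then \(\fa=\ker D\) is abelian. Let \(\nu\) be the bracket of \(\fn\), let \(A_Y=\ad Y|_\fn\), and write \(A_i=A_{Y_i}\) for an orthonormal basis \(\{Y_i\}\) of \(\fa\). Then \(\Ric^\star\) preserves \(\fa\) and \(\fn\), and
\begin{equation}\label{eq:blocks}
\la\Ric^\star Y,Y\ra=-|S(A_Y)|^2\quad(Y\in\fa),\qquad \Ric^\star|_\fn=M_\nu+\tfrac12\sum_i[A_i,A_i^*].
\end{equation}
For \(A=A_Y\) with \(Y\in\fa\),
\begin{equation}\label{eq:normal}
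\big\la\Ric^\star+\tfrac12\Lambda,[A,A^*]\big\ra=\tfrac14|\pi(A^*)\nu|^2+\tfrac12\sum_i|[A^*,A_i]|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of \(V_{>0}\) are \(\ad\)-nilpotent, so \(\la B,D\ra=0\). In an orthonormal eigenbasis of \(D\) with weights \(a_i\),
\[
4\la\Ric^\star,D\ra=\sum_{i,j,k}(a_k-a_i-a_j)(\mu_{ij}^k)^2 .
\]
Every term is non-negative, which proves (a). In (b), we have \([\fa,\fa]\subset\fa\cap\fn=0\), and \eqref{eq:blocks} follows from \eqref{eq:ricstar} because \(\mu\) is graded. If a tensor \(T\) satisfies \(\pi(A)T=0\), then \(\la\pi([A,A^*])T,T\ra=|\pi(A^*)T|^2\). Apply this to \(T=\nu\) and \(T=A_i\). Since \(A\) commutes with \(\Lambda\), we obtain \eqref{eq:normal}.
\end{proof}

\subsection{The canonical filtration}\label{sub:GIT}
We need the following consequence of the Kirwan--Ness stratification of the space of brackets.

\begin{prop}[{\cite[\S2]{Lau10}, \cite[\S4]{BL18}, \cite[\S3]{BL19}}]\label{prop:GIT}
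Every non-abelian nilpotent Lie algebra \(\fn\) has a filtration with positive rational weights and the following properties.
\begin{enumerate}[(i)]
\item \(\tr\Lambda^2=\tr\Lambda>0\).
\item Every automorphism \(q\) of \(\fn\) preserves the filtration and satisfies \(\chi(q)=1\), where \(\chi(q)=\prod_a|\det(q|_{\gr_a})|^{1-a}\).
\item Let \(\mathsf H\) be the kernel of \(\chi\) in \(\prod_a\mathsf{GL}(\gr_a)\), and let \(\nu^0\) be the induced bracket on \(\gr\fn=\bigoplus_a\gr_a\). Then \(0\notin\overline{\mathsf H\cdot\nu^0}\).
\end{enumerate}
\end{prop}

In the notation of these references, \(D=\beta^+/|\beta|^2\) and \(\mathsf H=\mathsf H_\beta\), where \(\beta\) is the stratum label. If \(\fn\) is abelian, we use the single weight \(1\), so that \(\Lambda=0\) and \(\mathsf H=\mathsf{GL}(\fn)\).

We also use the Kempf--Ness theorem \cite{KN,RS}, \cite[Thm.~1.1]{BLGIT}. Fix a graded inner product on \(\gr\fn\). A vector \(v\) in a tensor representation of \(\mathsf H\) is \textit{minimal} if \(\la\pi(E)v,v\ra=0\) for all \(E\) in the Lie algebra of \(\mathsf H\). The minimal vectors in the closure of one \(\mathsf H\)-orbit form a single orbit of the orthogonal subgroup of \(\mathsf H\). Moreover, the complexified orbit of a minimal vector is closed. Since \(\mathsf H\) is algebraic, a non-zero minimal vector is therefore separated from \(0\) by a homogeneous invariant polynomial.

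Now let \(\fg\) be solvable with nilradical \(\fn\). Derivations of \(\fn\) preserve the filtration above, so we may extend it by \(V_0=\fg\). This is the \textit{canonical filtration} of \(\fg\). It has \(\gr_0=\fg/\fn\), it is preserved by \({\rm Aut}(\fg)\), and it satisfies \(\tr\Lambda^2=\tr\Lambda\). Let \(\lambda_j:\fg/\fn\to\CC\) be the roots, so that the \(\lambda_j(Y)\) are the eigenvalues of \(\ad Y\). Then \(\fg\) is of real type exactly when the quadratic form
\[
\sigma(Y)=\sum_j(\operatorname{Re}\lambda_j(Y))^2
\]
is positive definite on \(\fg/\fn\).

\begin{lemma}\label{lem:real}
Let \((\fg,\mu)\) be solvable of real type, with its canonical filtration. Then \(b\) is \({\rm Aut}(\fg)\)-invariant, and \(|\mu|_h^2\le-C R^\star(h)\) for a constant \(C=C(\fg)>0\). Moreover, \(b\) is bounded above on any set of inner products on which \(|\mu|_h\) is bounded.
\end{lemma}

\begin{proof}
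Automorphisms preserve \(\sigma\), so they have determinant \(\pm1\) on \(\gr_0\). With Proposition \ref{prop:GIT}(ii), this proves the invariance of \(b\). For an orthonormal basis \(\{Y_i\}\) of \(\fn^\perp\), with \(A_i=\ad Y_i|_\fn\) and \(\nu=\mu|_{\fn\times\fn}\), equation \eqref{eq:ricstar} gives
\[
-R^\star=\tfrac14|\nu|^2+\tfrac14\sum_{i,j}|[Y_i,Y_j]|^2+\sum_i|S(A_i)|^2 .
\]
Schur's triangularisation gives \(\sigma(Y_i)\le|S(A_i)|^2\), and \(|\tr A_i^2|\le C\sigma(Y_i)\) since \(\sigma\) is definite. Hence \(|A_i|^2=2|S(A_i)|^2-\tr A_i^2\le C|S(A_i)|^2\), which bounds \(|\mu|^2\).

Suppose that \(|\mu|_h\) is bounded. Then \(\sigma\le Ch_0\), so the term \(-\frac12\log\det h_0\) of \(b\) is bounded above. The other terms vanish if \(\fn\) is abelian. Otherwise, let \(q\) be a graded isometry from \((\gr\fn,\bigoplus h_a)\) to the fixed inner product, and write \(q=c^{-1}\bar q\) with \(c>0\) and \(\bar q\in\mathsf H\). Taking the fixed bases orthonormal, we have
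\begin{equation}\label{eq:c}
q\cdot\nu^0=c\,\bar q\cdot\nu^0,\qquad b(h)=-\tfrac12\log\det h_0+\tr(\Lambda|_\fn)\log c .
\end{equation}
As \(|q\cdot\nu^0|\le|\mu|_h\), Proposition \ref{prop:GIT}(iii) bounds \(c\) from above.
\end{proof}

\section{An expander entropy in cohomogeneity one}

In this section, we construct the monotone functional used for Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Weighted Ricci curvature}
Let \(J(x)=(\det h_x)^{1/2}\), computed in a fixed basis of \(\fg\). Given a positive function \(u\) on \(S^1\), set
\[
f=\log J-\log u,\qquad \Ric_f=\Ric+\Hess f .
\]
Elements of \(\Gamma\) change \(f\) by constants, so \(\nabla f\) and \(\Ric_f\) are invariant.

\begin{lemma}\label{lem:ricf}
The horizontal, mixed and vertical blocks of \(\Ric_f\) are
\[
\la\Ric_fX,X\ra=-|L|^2-(\log u)'',\qquad \la\Ric_fX,U\ra=\la L,\ad U\ra,\qquad \Ric_f^{\rm vert}=\Ric^\star-\frac{(uL)'}{u}.
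\]
If \(Z\) is a vector field for which \(JZ\) is invariant, then \(J\dv Z=\la JZ,X\ra'\).
\end{lemma}

\begin{proof}
From \(h_{\mathsf x x}=\Ad\mathsf x\cdot h_x\) for \(\mathsf x\in\G\), we get \(\nabla\log J=mX-H\). For an invariant vertical field \(U\), the symmetric part of \(\hat\nabla U\) is \(-S(\ad U)\). So the three blocks of \(\Hess\log J\) are \(m'\), \(\la H,LU\ra\) and \(mL+S(\ad H)\). The Codazzi equation gives
\[
\ric(X,U)=(\hat{\dv}L)(U)=\la L,\ad U\ra-\la H,LU\ra .
\]
The blocks of \(\Hess\log u\) are \((\log u)''\), \(0\) and \((\log u)'L\). Now use \eqref{eq:ric} and \eqref{eq:ricstar}. For the last claim, write \(JZ=zX+U\). Then
\[
J\dv Z=\dv(JZ)-\la\nabla\log J,JZ\ra=(z'+mz-\tr\ad U)-(mz-\tr\ad U)=z'.\qedhere
\]
\end{proof}

\subsection{Monotonicity}
Let \(\fg\) be solvable of real type. By Lemma \ref{lem:real}, \(b(h)\) is a function on \(S^1\). For a Ricci flow \(g(t)\) and a positive function \(u\) with \(\int_{S^1}u\,ds=1\), define
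\[
\W(t,u)=\int_{S^1}\Big[t\big(R^\star-|L|^2+|(\log u)'|^2\big)+\log(\sqrt t\,u)+b(h/t)\Big]u\,ds .
\]
This is unchanged by parabolic rescaling. Let \(\Box^*=-\partial_t-\Delta+R\). Since \(\partial_t(J\,ds)=-RJ\,ds\), Lemma \ref{lem:ricf} shows that the conjugate heat equation \(\Box^*e^{-f}=0\) is equivalent to
\begin{equation}\label{eq:conj}
\partial_t(u\,ds)=-(u'-mu)'\,ds .
\end{equation}
This linear equation on \(S^1\) can be solved backwards in time, and it preserves positivity and total mass. Extend \(\Lambda\) to \(T\tilde M\) by \(\Lambda X=X\), so that \(\tr\Lambda^2=\tr\Lambda\) still holds.

\begin{prop}\label{prop:W}
If \(u\) solves \eqref{eq:conj}, then
\begin{equation}\label{eq:dW}
\frac{d\W}{dt}=\int_{S^1}\Big[2t\Big|\Ric_f+\frac{\Lambda}{2t}\Big|^2+\la\Ric^\star,D\ra+\tr(D'L)\Big]u\,ds .
\end{equation}
Each of the three terms is non-negative. Where the last one vanishes, \([D,L]=0\) and \(D'=0\).
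\end{prop}

\begin{proof}
Let \(R_f=R+2\Delta f-|\nabla f|^2\). By Lemma \ref{lem:ricf}, \(\int J\Delta e^{-f}\,ds=0\), and so
\[
F:=\int R_f\,u\,ds=\int(\tr\Ric_f)\,u\,ds=\int\big(R^\star-|L|^2+|(\log u)'|^2\big)u\,ds .
\]
We use the pointwise form of Perelman's monotonicity formula \cite[\S1, \S9]{Per},
\[
\Box^*(R_fe^{-f})=-2|\Ric_f|^2e^{-f}.
\]
Multiply by \(J\) and integrate over \(S^1\). The Laplacian term vanishes by Lemma \ref{lem:ricf}, which leaves \(dF/dt=2\int|\Ric_f|^2u\,ds\).

To differentiate the remaining terms, pull back by the diffeomorphisms generated by \(-\nabla f\). They commute with \(\Gamma\), so they do not change \(\W\). In this gauge the metric evolves by \(-2\Ric_f\) and the measure \(u\,ds\) is constant. Hence \(\partial_t\log u=\la\Ric_fX,X\ra\), and by \eqref{eq:db},
\[
\partial_t\big(\log(\sqrt t\,u)+b(h/t)\big)=\la\Lambda,\Ric_f\ra+\frac{\tr\Lambda}{2t}.
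\]
Completing the square with \(\tr\Lambda^2=\tr\Lambda\) gives
\[
\frac{d\W}{dt}=\int\Big[2t\Big|\Ric_f+\frac\Lambda{2t}\Big|^2+\la\Ric_f^{\rm vert},D\ra\Big]u\,ds .
\]
The function \(u\tr(DL)\) is periodic, so Lemma \ref{lem:ricf} and integration by parts give \eqref{eq:dW}.

The second term is non-negative by Lemma \ref{lem:filtered}. For the third, let \(a_1<a_2<\cdots\) be the positive weights, let \(a_0=0\), and let \(\Pi_j\) be the \(h_s\)-orthogonal projection onto \(V_{a_j}\). Then \(D=\sum_j(a_j-a_{j-1})\Pi_j\) and \(\Pi_j'=2\Pi_jL(\Id-\Pi_j)\). Therefore
\[
\tr(D'L)=2\sum_j(a_j-a_{j-1})\,|\Pi_jL(\Id-\Pi_j)|^2,
\]
which proves the remaining claims.
\end{proof}

\section{Type III estimates}

In this section, we prove Theorem \ref{thm:A}. We then bound the bracket and the base for fibres of real type.

\subsection{Curvature estimate}
We use two results on homogeneous spaces. If \(\G\) is contractible, then every left-invariant metric on \(\G\) has non-positive scalar curvature \cite{BB}. Every homogeneous Riemannian \(n\)-manifold satisfies the gap estimate \(|\Rm|\le C(n)|\Ric|\) \cite{BLS}.

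\begin{prop}\label{prop:typeIII}
If \(\G\) is contractible, then every invariant Ricci flow satisfies \(t|\Rm|\le C(n)\) on its interval of existence. In particular, it is immortal.
\end{prop}

\begin{proof}
Suppose not. Then there are invariant flows on intervals \([0,T_k]\), with contractible \(n\)-dimensional groups \(\G_k\), for which the maximum of \(t|\Rm|\) tends to infinity. Rescale so that \(|\Rm|=1\) at a point where the maximum is attained, and shift its time to \(0\). For large \(k\), the new flows satisfy \(|\Rm|\le2\) on \([-2,0]\). Before rescaling, the maximum principle gives \(R\ge-(n+1)/2t\). Hence, on \([-1,0]\), we have \(R\ge-\varepsilon_k\) with \(\varepsilon_k\to0\). On this interval Shi's estimates bound all derivatives of the curvature, and Lemma \ref{lem:L} applies. All bounds and limits below are uniform on \(\tilde M_k\times[-1,0]\).

By \eqref{eq:scal} and \(\hat R\le0\),
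\[
(R+\varepsilon_k)+|L|^2+2m'+m^2\le\varepsilon_k .
\]
At a maximum of the periodic function \(m^2\), this gives \(m^2\le\varepsilon_k\). Integrating along any horizontal segment of length one in \(\tilde M_k\), we get
\[
\int_{s_0}^{s_0+1}\big((R+\varepsilon_k)+|L|^2\big)\,ds\le\varepsilon_k+4\sqrt{\varepsilon_k}.
\]
Both \(R+\varepsilon_k\) and \(|L|^2\) are non-negative and uniformly Lipschitz. Thus \(R\to0\) and \(L\to0\). Interpolating with the bounds on higher derivatives, we find that \(L'\), \(\partial_tR\) and \(\Delta R=R''+mR'\) tend to zero. Hence
\[
2|\Ric|^2=\partial_tR-\Delta R\to0 .
\]
By \eqref{eq:ric}, \(\hat\Ric\to0\), and the gap estimate gives \(\hat\Rm\to0\). By the Gauss equation and \eqref{eq:riccati}, the components of \(\Rm\) with zero or two entries \(X\) tend to zero.

The components with one entry \(X\) form the Codazzi tensor \(T(U,V)=(\hat\nabla_UL)V-(\hat\nabla_VL)U\). Its derivative along the fibres has the form \(\hat\nabla T=\nabla\Rm+L*\Rm\), so it is bounded. Commuting derivatives as in Simons' identity expresses \(\hat\Delta L\) as \(\hat\nabla^2m\) plus contractions of \(\hat\nabla T\) and \(\hat\Rm\otimes L\). As \(m\) is constant on the fibres, \(\hat\Delta L\) is bounded. As \(|L|^2\) is also constant on the fibres,
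\[
|\hat\nabla L|^2=-\la L,\hat\Delta L\ra\to0 .
\]
So \(T\to0\), and therefore \(\Rm\to0\). This contradicts the normalisation.
\end{proof}

\subsection{Non-contractible fibres}

\begin{prop}
If the simply-connected group \(\G\) is not contractible, then \(M\) has an invariant metric of positive scalar curvature.
\end{prop}

\begin{proof}
A maximal compact subgroup \(\mathsf K\subset\G\) is a deformation retract of \(\G\). It is therefore non-trivial and simply connected, hence semisimple. Maximal compact subgroups are conjugate, so some \(\gamma\in\G\tau\) normalises \(\mathsf K\). Consider the \(\Ad(\mathsf K)\)-invariant inner products on \(\fg\) whose restriction to \(\fk\) is the negative of the Killing form of \(\fk\). They form a non-empty convex set preserved by \(\Ad\gamma\). So this set contains a smooth path with \(h_{y+1}=\Ad\gamma\cdot h_y\).

For each \(y\), the map \(\G\to\G/\mathsf K\) is a Riemannian submersion with totally geodesic fibres of positive scalar curvature. Let \(h_y^\varepsilon\) be obtained by scaling these fibres by \(\varepsilon\). For small \(\varepsilon\), its scalar curvature is positive for all \(y\) \cite[9.70]{Besse}. The metric \(r^2dy^2+h_y^\varepsilon\) is invariant, and by \eqref{eq:scal} it has positive scalar curvature for large \(r\).
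\end{proof}

By the maximum principle, the Ricci flow of such a metric becomes singular in finite time. Theorem \ref{thm:A} follows.

\subsection{Bracket and diameter estimates}
For the rest of the paper, \(\fg\) is solvable of real type and \(g(t)\) is an invariant Ricci flow. Constants may depend on the flow. Set \(\omega(t)=\inf_u\W(t,u)\).

\begin{prop}\label{prop:diam}
The function \(\omega\) is finite and non-decreasing. For \(t\ge1\),
\[
|L|^2+|\mu|^2_h\le\frac Ct,\qquad \omega(t)\le C-\log\frac{\ell(t)}{\sqrt t},\qquad \ell(t)\le C\sqrt t .
\]
\end{prop}

\begin{proof}
Jensen's inequality gives \(\int u\log u\,ds\ge-\log\ell\), so \(\omega\) is finite. It is non-decreasing by Proposition \ref{prop:W}, since any \(u\) can be evolved backwards by \eqref{eq:conj}. Proposition \ref{prop:typeIII}, Lemma \ref{lem:L} and the Gauss equation give \(|L|^2+|\hat R|\le C/t\). Since \(\hat R\le R^\star\le0\), Lemma \ref{lem:real} gives \(|\mu|_h^2\le C/t\) and \(b(h/t)\le C\). Testing with \(u=1/\ell\) proves the second inequality. The third follows from \(\omega(t)\ge\omega(1)\).
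\end{proof}

\section{Convergence}

In this section, we prove Theorems \ref{thm:B} and \ref{thm:C}.

\subsection{Compactness}
Take \(t_k\to\infty\) and \(p_k\in\tilde M\), and set \(g_k(t)=t_k^{-1}g(t_kt)\) for \(t\in[\frac12,2]\). Use the trivialisation \eqref{eq:triv} for \(g_k(1)\) with \(c(0)=p_k\). Let \(\ell_k=\ell(t_k)/\sqrt{t_k}\), and let \(P_k=\Ad\gamma_k\) be the holonomy. Identify \(\fg\) with \(\RR^n\) by an orthonormal eigenbasis of \(D\) at \((p_k,1)\), ordered by weight. Then the bracket becomes \(\mu_k\), and the filtration becomes a fixed flag in \(\RR^n\). The metric \(g_k(t)\) is determined by its values \(Q_k(s,t)\) at the points \((s,\mathsf e)\). These are inner products on \(\RR\partial_s\oplus\RR^n\), and they satisfy
\begin{equation}\label{eq:period}
Q_k(s+\ell_k,t)=P_k\cdot Q_k(s,t),
\end{equation}
where automorphisms of \(\fg\) are understood to fix \(\partial_s\).

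\begin{lemma}\label{lem:compact}
Along a subsequence, \(\mu_k\), \(\ell_k\), \(P_k\) and \(Q_k\) converge to limits \(\mu_\infty\), \(\ell_\infty\), \(P_\infty\) and \(Q_\infty\), the last smoothly on compact sets. The flows \((\tilde M,g_k(t),p_k)\) converge in the smooth pointed Cheeger--Gromov topology to the Ricci flow on \(\RR\times\G_\infty\) defined by \(Q_\infty\). Here \(\G_\infty\) is the simply-connected group of \(\fg_\infty=(\RR^n,\mu_\infty)\).
\end{lemma}

\begin{proof}
Proposition \ref{prop:diam} bounds \(\mu_k\) and \(\ell_k\). Shi's estimates and Lemma \ref{lem:L} bound \(Q_k(s,1)\), its inverse and all its \(s\)-derivatives on compact intervals. By \eqref{eq:period}, \(P_k^{\pm1}\) is bounded too. So these data subconverge.

For each bracket, including the limit, \(V_{>0}\) is a nilpotent ideal containing the derived algebra. If \(Y_1,\dots,Y_r\) are the basis vectors of weight zero, then
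\[
V_{>0}\times\RR^r\ni(U,y)\longmapsto\exp(U)\exp(y_1Y_1)\cdots\exp(y_rY_r)
\]
is a global chart of the corresponding group. In this chart the left-invariant coframe depends smoothly on the bracket. Hence the metrics \(g_k(1)\) converge smoothly on compact subsets of \(\RR^{n+1}\). The curvature derivative bounds extend this to subconvergence on \([\frac12,2]\) \cite[\S2]{Ham}.
\end{proof}

We will recognise homogeneous limits as follows. Suppose that \(\delta\) is a derivation of \(\fg_\infty\) and
\begin{equation}\label{eq:homog}
Q_\infty(s,t)=e^{s\delta}\cdot Q_\infty(0,t)\qquad\text{for all }s.
\end{equation}
Then \((s,\mathsf x)\mapsto\mathsf x\exp(s\partial_s)\) identifies the limit metric at time \(t\) with the left-invariant metric \(Q_\infty(0,t)\) on the group of \(\RR\partial_s\ltimes_\delta\fg_\infty\).

\subsection{The limit solvsoliton}\label{sub:soliton}
In this subsection, \(\fs\) is any solvable Lie algebra of real type, with nilradical \(\fn\). Given an inner product \(\eta\) on \(\fs\), write the bracket in an orthonormal eigenbasis of \(D\), ordered by weight, and call the result \(\mu_\eta\). In these coordinates \(D\) and \(\Lambda\) are fixed diagonal matrices. We call a limit \(\mu\) of brackets \(\mu_\eta\) \textit{solitonic} if
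\[
\Ric^\star_\mu=-\tfrac12\Lambda .
\]
The next lemma is a version of the uniqueness theorem in \cite[\S4]{BL19}. We include a proof because we also need the value of \(b\).

\begin{lemma}\label{lem:unique}
Solitonic brackets define solvsolitons, and any two of them are orthogonally equivalent. There is a constant \(b_*\) such that \(b(\eta_k)\to b_*\) whenever \(\mu_{\eta_k}\) converges to a solitonic bracket.
\end{lemma}

\begin{proof}
Let \(\mu_{\eta_k}\to\mu\) with \(\mu\) solitonic. Since \(\la\Lambda,D\ra=0\), Lemma \ref{lem:filtered}(a) shows that \(D\) is a derivation of \(\mu\). Thus \(\mu\) is determined by the tuple \((\nu,A_1,\dots,A_r)\) of Lemma \ref{lem:filtered}(b). By \eqref{eq:normal}, each \(A_Y^*\) is a derivation of \(\nu\) that commutes with all \(A_i\). In particular, \(A_Y\) is normal. As \(H\in\fa\), the map \(S(\ad H)\) is a derivation of \(\mu\). So the Ricci endomorphism \(-\frac12\Id+\frac12D-S(\ad H)\) is that of a solvsoliton. By \eqref{eq:blocks},
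\begin{equation}\label{eq:sol}
M_\nu=-\tfrac12\Lambda|_\fn,\qquad |S(A_Y)|^2=\tfrac12|Y|^2\quad(Y\in\fa).
\end{equation}

For a normal operator, \(|S(A_Y)|^2\) is the sum of the squares of the real parts of the eigenvalues. Eigenvalues are continuous, so the inner products induced by \(\eta_k\) on \(\fs/\fn\) converge to \(2\sigma\). Fix a \(2\sigma\)-orthonormal basis of \(\fs/\fn\), and let \(A_1^0,\dots,A_r^0\) be the actions of its elements on \(\gr\fn\). After passing to a subsequence and applying a fixed orthogonal change of coordinates, the basis vectors of weight zero converge to this basis modulo \(\fn\). The remaining basis vectors define graded isometries \(q_k=c_k^{-1}\bar q_k\) as in \eqref{eq:c}, and
\[
c_k\,\bar q_k\cdot\nu^0\to\nu,\qquad \bar q_kA_i^0\bar q_k^{-1}\to A_i .
\]

If \(\fn\) is abelian, we take \(c_k=c=1\). Otherwise \eqref{eq:sol} shows that \(\nu\) is a non-zero minimal vector for \(\mathsf H\). Choose a homogeneous invariant polynomial \(\Phi\) of degree \(N>0\) with \(\Phi(\nu)\ne0\). Then \(c_k^N\Phi(\nu^0)\to\Phi(\nu)\), so \(c_k\) converges to some \(c\in(0,\infty)\).

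In both cases, \((c^{-1}\nu,A_1,\dots,A_r)\) is a minimal vector in the closure of \(\mathsf H\cdot(\nu^0,A_1^0,\dots,A_r^0)\). By the Kempf--Ness theorem, it is unique up to orthogonal maps. If \(\fn\) is not abelian, the identity \(|\nu|^2=2\tr(\Lambda|_\fn)\) from \eqref{eq:sol} then determines \(c\). Hence \(\mu\) is unique up to orthogonal equivalence, and \eqref{eq:c} determines \(\lim b(\eta_k)\).
\end{proof}

Call a sequence \((\eta_j)\) of inner products on \(\fs\) an \textit{approximate flow} if every subsequence has a further subsequence along which the following hold, in suitable \(\eta_j\)-orthonormal bases.
\begin{enumerate}[(i)]
\item The brackets converge to a bracket \(\mu\).
\item Up to automorphisms of \(\fs\), the inner products \(\eta_{j+1}\) converge to \(\frac12\eta(2)\). Here \(\eta(t)\) is the left-invariant Ricci flow for \(\mu\) whose value at \(t=1\) is the standard inner product.
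\end{enumerate}
No rate of convergence is assumed.

\begin{prop}\label{prop:approx}
If \((\eta_j)\) is an approximate flow, then every limit point of \((\mu_{\eta_j})\) is solitonic.
\end{prop}

\begin{proof}
Set \(w_j=R^\star(\eta_j)+b(\eta_j)\). The brackets are bounded by (i), so \(w_j\) is bounded above by Lemma \ref{lem:real}. Consider a subsequence as in the definition. By compactness of the orthogonal group, we may assume that the bases are ordered eigenbases of \(D\). Then \(\mu\) is filtered by the fixed flag. The identity \(\tr(\Lambda\ad U)=0\), which expresses the invariance of \(b\) under inner automorphisms, passes to \(\mu\).

The first variation of \(R^\star\) in the direction \(\eta(E\cdot,\cdot)\) is \(-\la\Ric^\star,E\ra\), by \eqref{eq:ricstar}. The term \(S(\ad H)\) in the Ricci flow is tangent to an orbit of inner automorphisms, so it affects neither \(R^\star\) nor \(b\). Using \eqref{eq:db}, we find
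\[
w_{j+1}-w_j\longrightarrow\Big[tR^\star(\eta(t))+b(\eta(t)/t)\Big]_{1}^{2}=\int_1^2\Big(2t\Big|\Ric^\star+\frac\Lambda{2t}\Big|^2+\la\Ric^\star,D\ra\Big)dt\ \ge0 .
\]
Hence \(\liminf(w_{j+1}-w_j)\ge0\). Along any subsequence on which the increments tend to zero, all limit brackets are solitonic. Such subsequences exist because \(w_j\) is bounded above. By Lemma \ref{lem:unique}, \(w_j\to w_*:=b_*-\frac12\tr\Lambda\) along each of them.

Given \(\varepsilon>0\), there is therefore an \(\varepsilon'>0\) such that, for all large \(j\),
\[
w_{j+1}\ge w_j-\varepsilon,\qquad\text{and}\qquad |w_j-w_*|\ge\varepsilon\ \Longrightarrow\ w_{j+1}\ge w_j+\varepsilon' .
\]
If \(w_j\ge w_*+\varepsilon\) for one such \(j\), then \(w_j\to\infty\), which is impossible. On the other hand, \(w_j\) exceeds \(w_*-\varepsilon\) after finitely many steps, and it never again falls below \(w_*-2\varepsilon\). So \(w_j\to w_*\), and the increments tend to zero along the whole sequence.
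\end{proof}

A left-invariant Ricci flow \(\eta(t)\) for \(\fs\) satisfies \(\frac{d}{dt}R^\star=2|\Ric^\star|^2\), so \(tR^\star\) is bounded. By Lemma \ref{lem:real}, \(2^{-j}\eta(2^j)\) is then an approximate flow. Thus solitonic brackets exist, and they define the solvsoliton \(\Sigma(\fs)\) of the introduction.

\subsection{The logarithm of the holonomy}
The group \(\Ad(\Gamma)\) is solvable. By the Lie--Kolchin theorem, after replacing \(\tau\) with a power, it preserves a complete flag in \(\fg\otimes\CC\). For nilpotent \(\fg\), one can refine the lower central series instead, and no power is needed. The diagonal entries are characters \(\zeta_j:\Gamma\to\CC^*\), with \(\zeta_j(\exp Y)=e^{\lambda_j(Y)}\). Characters are invariant under conjugation and the roots separate the points of \(\fg/\fn\), so \(\Gamma\) acts trivially on \(\fg/\fn\). Define the homomorphism
\[
\rho=(\log|\zeta_1|,\dots,\log|\zeta_n|):\Gamma\to\RR^n .
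\]
As \(\fg\) is of real type, \(\rho\) identifies \(\G/\exp\fn\cong\fg/\fn\) with a linear subspace \(\mathcal A\subset\RR^n\). The representative chosen in the introduction is \(P_0=\Ad\gamma_0\), where
\[
\gamma_0\in\G\tau,\qquad \rho(\gamma_0)\perp\mathcal A,\qquad \kappa=|\rho(\gamma_0)| .
\]
The roots of \(\fg\) extend to \(\fs=\RR\xi\ltimes_{\delta_0}\fg\) by \(\lambda_j(\xi)=\log|\zeta_j(\gamma_0)|\). Hence \(\fs\) is of real type. Its nilradical is \(\fn\) if \(\kappa>0\), and \(\RR\xi\oplus\fn\) if \(\kappa=0\).

Choose disjoint discs of the same small radius about the eigenvalues of \(P_0\). On the disc centred at \(z_0\), set
\[
\varphi(z)=\log\Big(\frac{|z_0|}{z_0}\,z\Big),\qquad \psi(z)=\frac{\varphi(z)}{z-1},
\]
using the principal branch. Both functions are holomorphic, and \(\psi(1)=1\) if \(1\) is an eigenvalue. Call \(P\in{\rm Aut}(\fg)\) \textit{admissible} if its spectrum lies in these discs. For such \(P\), define
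\[
\delta(P)=\varphi(P),\qquad e(P)=P\exp(-\delta(P)).
\]
Then \(\delta(P_0)=\delta_0\). The map \(e(P)\) is semisimple and commutes with \(\delta(P)\), and its eigenvalues lie in the fixed finite set of numbers \(z_0/|z_0|\).

\begin{lemma}\label{lem:log}
For admissible \(P\), the map \(\delta(P)\) is a derivation. Along a path of admissible automorphisms with \(\dot P=(\ad v)P\),
\begin{equation}\label{eq:dlog}
\frac{d}{dr}\delta(P)=\ad\big(\psi(P)v\big).
\end{equation}
If \(\gamma\in\G\tau\) and \(\rho(\gamma)\) is close enough to \(\rho(\gamma_0)\), then \(\Ad\gamma\) is admissible and \(\delta(\Ad\gamma)\in\delta_0+\ad\fg\).
\end{lemma}

\begin{proof}
The generalised eigenspaces of \(P\) satisfy \([\fg_z,\fg_{z'}]\subset\fg_{zz'}\). For small discs, \(\varphi(zz')=\varphi(z)+\varphi(z')\) whenever all three values are defined. So the semisimple part of \(\delta(P)\) is a derivation. Its nilpotent part is the logarithm of the unipotent part of \(P\), which is a derivation too.

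Write \(\delta=\delta(P)\) and \(e=e(P)\). Split \(\fg=\fg_1\oplus\fg'\), where \(\fg_1\) is the spectral subspace of the disc centred at \(1\), if there is one. By linearity, it suffices to check \eqref{eq:dlog} on each summand, using any path with the given velocity. If \(v\in\fg'\), write \(v=(\Id-P)w\) with \(w\in\fg'\). The path \(e^{r\ad w}Pe^{-r\ad w}\) has velocity \((\ad v)P\), and along it \(\delta\) has velocity
\[
[\ad w,\delta]=-\ad(\delta w)=\ad(\psi(P)v).
\]
If \(v\in\fg_1\), let \(w=\psi(P)v\). The automorphism \(e\) fixes \(\fg_1\) pointwise, so it commutes with \(\ad w\). Hence \(\delta(e\exp(\delta+r\ad w))=\delta+r\ad w\) for small \(r\). The velocity of this path is \(\ad\big(\frac{\exp\delta-\Id}{\delta}w\big)P=(\ad v)P\). This proves \eqref{eq:dlog}.

Finally, the set \(\{\mathsf x\in\G:|\rho(\mathsf x)|<\varepsilon\}\) is connected. For small \(\varepsilon\), every \(\zeta_j\) is close to \(1\) on it, so \(\Ad(\mathsf x\gamma_0)\) is admissible. Integrate \eqref{eq:dlog} along a path in this set.
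\end{proof}

We return to the sequence \(g_k\). By \eqref{eq:triv} and the bound on \(L\),
\begin{equation}\label{eq:sing}
e^{-C\ell_k}\le P_k^*P_k\le e^{C\ell_k},\qquad\text{so}\qquad \kappa\le|\rho(\gamma_k)|\le C\ell_k .
\end{equation}
Whenever the last part of Lemma \ref{lem:log} applies to \(\gamma_k\), set
\[
\delta_k=\frac{\delta(P_k)}{\ell_k},\qquad \fs_k=\RR\partial_s\ltimes_{\delta_k}\fg .
\]
There is then an isomorphism
\begin{equation}\label{eq:iso}
\fs_k\longrightarrow\fs\quad\text{that is the identity on }\fg\text{ and sends }\ell_k\partial_s\text{ into }\xi+\fg .
\end{equation}

\subsection{Non-collapsed base}

\begin{prop}\label{prop:noncollapsed}
If \(\ell_\infty>0\) in Lemma \ref{lem:compact}, then \(\ell_\infty=\sqrt2\,\kappa\), and the limit metric at \(t=1\) is isometric to \(\Sigma(\fs)\).
\end{prop}

\begin{proof}
\textbf{Step 1: the limit equations.}
By Proposition \ref{prop:diam}, \(\omega(t_k)\) is bounded above, so the monotone function \(\omega\) has a finite limit. Choose \(u_k\) at time \(2t_k\) with \(\W(2t_k,u_k)\le\omega(2t_k)+1/k\), and evolve it backwards by \eqref{eq:conj}. The increase of \(\W\) over \([t_k/2,2t_k]\) is at most \(\omega(2t_k)-\omega(t_k/2)+1/k\), which tends to zero.

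After rescaling, the \(u_k\) are positive \(\ell_k\)-periodic solutions of unit mass to linear backward parabolic equations whose coefficients converge smoothly. By interior estimates, they subconverge smoothly on \(\RR\times(\frac12,2)\) to a periodic solution \(u\) of unit mass. It is positive by the strong maximum principle. Hence all three terms in \eqref{eq:dW} vanish on the limit flow.

From now on we work on the limit at \(t=1\), and write \(\fn_\infty=V_{>0}\). Here \(D\) is a derivation, is independent of \(s\), and commutes with \(L\). By Lemma \ref{lem:ricf},
\begin{equation}\label{eq:limit}
|L|^2+(\log u)''=\tfrac12,\qquad \la L,\ad U\ra=0\quad(U\in\fg_\infty),\qquad \frac{(uL)'}{u}=E:=\Ric^\star+\tfrac12\Lambda .
\end{equation}
By periodicity, \(P_\infty\) commutes with \(D\). As it acts trivially on \(\gr_0\), it fixes \(\fa=\ker D\) pointwise.

\textbf{Step 2: homogeneity.}
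Let \(T\) be a constant tensor over \(\fg_\infty\) that is fixed by \(P_\infty\). Its norm with respect to \(h_s\) is periodic, and \((|T|^2)'=2\la\pi(L)T,T\ra\). Multiply by \(u\), differentiate and integrate over a period to get
\begin{equation}\label{eq:bochner}
\int\big(2|\pi(L)T|^2+\la\pi(E)T,T\ra\big)u\,ds=0 .
\end{equation}
First take \(T=A_Y\) with \(Y\in\fa\). The second term is \(\la E,[A_Y,A_Y^*]\ra\), which is non-negative by \eqref{eq:normal}. So \(A_Y\) commutes with \(L\) and is normal for every \(s\). In particular, \(|S(A_Y)|^2=\sum_j\theta_j(Y)^2\), where the \(\theta_j\in\fa^*\) are the real parts of the roots of \(\fg_\infty\).

Next take \(T=(\nu,2\theta_1,\dots,2\theta_n)\), where \(\nu\) is the bracket of \(\fn_\infty\). By \eqref{eq:blocks},
\[
\tfrac14\la\pi(E)T,T\ra=\la\Ric^\star,E\ra=|E|^2-\tfrac12\la\Lambda,E\ra .
\]
The last term integrates to zero against \(u\,ds\), since \(u\la\Lambda,E\ra=(u\tr\Lambda L)'\). So \eqref{eq:bochner} gives \(E=0\) and \(\pi(L)T=0\). From \(E=0\) and \eqref{eq:blocks},
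\begin{equation}\label{eq:half}
|S(A_Y)|^2=\tfrac12|Y|^2\qquad(Y\in\fa).
\end{equation}
Thus the \(\theta_j\) span \(\fa^*\), and \(L\) vanishes on \(\fa\). As \(L\) is a derivation of \(\nu\) that commutes with every \(A_Y\), it is a derivation of \(\fg_\infty\).

Since \((uL)'=0\), the function \(u^2|L|^2=\tr((uL)^2)\) is a constant \(c\). The first equation of \eqref{eq:limit}, at a maximum and a minimum of \(u\), gives \(\max u^2\le2c\le\min u^2\). So \(u\) and \(L\) are constant, and \(|L|^2=\frac12\). Therefore \eqref{eq:homog} holds at \(t=1\) with \(\delta=-L\). By \eqref{eq:blocks} and \eqref{eq:limit}, the algebra \(\RR\partial_s\ltimes_{-L}\fg_\infty\), with \(\partial_s\) of weight zero, satisfies \(\Ric^\star=-\frac12\Lambda\).

\textbf{Step 3: identification.}
By periodicity, \(P_\infty\) commutes with \(L\), and \(e^{\ell_\infty L}P_\infty\) is orthogonal. So \(P_\infty\) is normal, with modulus \(e^{-\ell_\infty L}\). For each \(k\), choose a unitary basis of \(\fg\otimes\CC\) adapted to the \(\Gamma\)-invariant flag, and pass to a limit basis. In it, \(P_\infty\) and the maps \(\ad Y\) with \(Y\in\fa\) are normal and triangular, hence diagonal. The diagonal of \(-\ell_\infty L\) is \(\lim\rho(\gamma_k)\). The diagonals of the maps \(S(\ad Y)\) lie in \(\mathcal A\), and they fill \(\mathcal A\) by \eqref{eq:half} and a dimension count.

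The second equation of \eqref{eq:limit} now says that \(\lim\rho(\gamma_k)\perp\mathcal A\). Since \(\rho(\gamma_k)\in\rho(\gamma_0)+\mathcal A\), we conclude that \(\rho(\gamma_k)\to\rho(\gamma_0)\). Hence
\[
\kappa=\ell_\infty|L|=\ell_\infty/\sqrt2 .
\]
It also follows that \(\zeta_j(\gamma_k)\to\zeta_j(\gamma_0)\). So Lemma \ref{lem:log} applies for large \(k\), and \(\delta(P_k)\to\delta(P_\infty)=-\ell_\infty L\). The brackets of \(\fs_k\cong\fs\) thus converge to that of \(\RR\partial_s\ltimes_{-L}\fg_\infty\). As \(\kappa>0\), the nilradical of \(\fs\) is \(\fn\), so its canonical filtration is that of \(\fg\) with \(\partial_s\) of weight zero. By Step 2, the limit bracket is solitonic, and Lemma \ref{lem:unique} finishes the proof.
\end{proof}

If \(\kappa>0\), then \(\ell_\infty>0\) for every limit, by \eqref{eq:sing}. Proposition \ref{prop:noncollapsed} then proves Theorems \ref{thm:B} and \ref{thm:C} in this case. If \(\kappa=0\), it shows that \(\ell_\infty=0\) for every limit, so \(\ell(t)/\sqrt t\to0\).

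\subsection{Base collapse}
Assume from now on that \(\kappa=0\).

\begin{lemma}\label{lem:collapsed}
For large \(k\), the derivations \(\delta_k\) are defined and uniformly bounded. If \(\delta_k\to\delta_\infty\) along the subsequence of Lemma \ref{lem:compact}, then \(Q_\infty(s,t)\) is fixed by \(P_\infty\) and satisfies \eqref{eq:homog} with \(\delta=\delta_\infty\), for all \(t\).
\end{lemma}

\begin{proof}
By \eqref{eq:sing}, \(\rho(\gamma_k\gamma_0^{-1})=O(\ell_k)\). Since \(\fg\) is of real type, \(\zeta_j(\gamma_k)=\zeta_j(\gamma_0)+O(\ell_k)\), and Lemma \ref{lem:log} applies. In a unitary basis adapted to the invariant flag, \(P_k\) is triangular and \(P_k^*P_k=\Id+O(\ell_k)\). By induction on the rows, its off-diagonal entries are \(O(\ell_k)\). So
\[
P_k=\operatorname{diag}\big(\zeta_1(\gamma_0),\dots,\zeta_n(\gamma_0)\big)+O(\ell_k).
\]
The smooth matrix function \(\varphi\) vanishes at this diagonal matrix, whose entries have modulus one. Hence \(\delta(P_k)=O(\ell_k)\), and \(e_k:=e(P_k)\) converges to \(P_\infty\).

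Letting \(k\to\infty\) in \eqref{eq:period} shows that \(P_\infty\) fixes \(Q_\infty(s,t)\). Let \(\Pi_k\) be the spectral projection onto the symmetric forms fixed by \(e_k\). The action of \(e_k\) on forms is semisimple, with eigenvalues in a fixed finite set. So \(\Pi_k\) is a fixed polynomial in this action, and \(\Pi_kQ_k\to Q_\infty\). By \eqref{eq:period}, for every integer \(N\),
\[
\Pi_kQ_k(N\ell_k,t)=e^{N\ell_k\delta_k}\cdot\Pi_kQ_k(0,t).
\]
Choose \(N=N_k\) with \(N_k\ell_k\to s\), and pass to the limit.
\end{proof}

Now fix \(p\in\tilde M\), and take \(t_k=2^k\) and \(p_k=p\). Let \(\eta_k\) be the inner product on \(\fs\) obtained from the inner product \(Q_k(0,1)\) on \(\fs_k\) through \eqref{eq:iso}. Let \(\alpha\in\fs^*\) be the form with kernel \(\fg\) and \(\alpha(\xi)=1\). Then
\begin{equation}\label{eq:alpha}
|\alpha|_{\eta_k}=1/\ell_k .
\end{equation}

\begin{lemma}\label{lem:isapprox}
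The sequence \((\eta_k)\) is an approximate flow, and the automorphisms in the definition can be chosen to preserve \(\alpha\).
\end{lemma}

\begin{proof}
Pass to a subsequence as in Lemma \ref{lem:collapsed}. The brackets of \(\fs_k\) converge to that of \(\RR\partial_s\ltimes_{\delta_\infty}\fg_\infty\), and \(Q_\infty(0,t)\) is a left-invariant Ricci flow for this algebra. It remains to compare \(2\eta_{k+1}\) with \(Q_\infty(0,2)\).

Let \(\partial_s+w_k(s)\), with \(w_k(s)\in\fg\), be normal to the fibres for \(g_k(2)\). Then \(w_k\) converges smoothly. The limit \(w\) of \(w_k(0)\) is fixed by \(P_\infty\), because \(Q_\infty(0,2)\) is. The horizontal curve through \(p\) is \((s,\mathsf x(s))\), where \(\mathsf x^{-1}\mathsf x'=w_k\) and \(\mathsf x(0)=\mathsf e\). So the holonomy and base length of \(g_k(2)\) are
\[
P_{k+1}=\Ad(\mathsf x(\ell_k))P_k,\qquad \bar\ell_k=\ell_k\big(|\partial_s+w|_{Q_\infty(0,2)}+o(1)\big).
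\]
Apply \eqref{eq:dlog} to the path \(P(r)=\Ad(\mathsf x(r))P_k\) for \(0\le r\le\ell_k\). This gives
\[
\delta(P_{k+1})=\ell_k(\delta_k+\ad v_k),\qquad v_k=\frac1{\ell_k}\int_0^{\ell_k}\psi(P(r))\Ad(\mathsf x(r))w_k(r)\,dr\longrightarrow\psi(P_\infty)w=w .
\]

By definition, \((\fs,2\eta_{k+1})\) is identified with \(\RR X\ltimes\fg\), where \(\fg\) carries the restriction of \(Q_k(0,2)\) and \(X\) is a unit normal with \(\ad X=\delta(P_{k+1})/\bar\ell_k\). The identity of \(\fg\) extends to an isomorphism onto \(\fs_k\) by
\[
X\longmapsto\frac{\ell_k}{\bar\ell_k}(\partial_s+v_k).
\]
These vectors converge to the unit normal for \(Q_\infty(0,2)\). So the images of \(2\eta_{k+1}\) converge to \(Q_\infty(0,2)\). Both \(X\) and its image have \(\alpha\)-value \(1/\bar\ell_k\), so the resulting automorphism of \(\fs\) preserves \(\alpha\).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C} for \(\kappa=0\)]
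By Proposition \ref{prop:approx} and Lemma \ref{lem:isapprox}, every limit of the brackets of \(\fs_k\) is solitonic. Since \(D\) is a derivation of the limit, \(\la t^\Lambda\cdot,\cdot\ra\) evolves by \(-2\Ric^\star\). By \eqref{eq:ricstar}, the limit flow therefore satisfies
\begin{equation}\label{eq:solflow}
t^{-1}Q_\infty(0,t)=\la t^{-D}\cdot,\cdot\ra\quad\text{up to inner automorphisms.}
\end{equation}
So \(t^{-1}Q_\infty(0,t)\) defines \(\Sigma(\fs)\) for every \(t\in[1,2]\). The intervals \([2^k,2^{k+1}]\) cover all large times. Also, every point of \(\tilde M\) lies within distance \(\ell(t)=o(\sqrt t)\) of the orbit \(\Gamma p\). This proves Theorem \ref{thm:B}.

It remains to find the growth rate of \(\ell\). By the definition of \(d\), the form \(\alpha\) vanishes on \(V_{>d}\) but not on \(V_d\). Since \(\xi\) lies in the nilradical of \(\fs\), we have \(d>0\). Let \(x_k\) and \(y_k\) be the \(\eta_k\)-norms of \(\alpha\) and \(\alpha|_{V_d}\), so that \(0<y_k\le x_k\).

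The form \(\alpha\) vanishes on brackets, so any limits of \(\alpha/x_k\) and \(\alpha|_{V_d}/y_k\) are invariant under the inner automorphisms of the limit algebra. The first limit is supported on weights at most \(d\), and the second on the weight \(d\). Lemma \ref{lem:isapprox} and \eqref{eq:solflow} at \(t=2\) give
\[
\limsup_{k\to\infty}\frac{x_{k+1}}{x_k}\le2^{d/2},\qquad \lim_{k\to\infty}\frac{y_{k+1}}{y_k}=2^{d/2}.
\]
Thus \(x_k=2^{k(d/2+o(1))}\). By \eqref{eq:alpha}, \(\ell(2^k)=2^{k/2}/x_k\). The type III estimate shows that \(\ell\) changes by a bounded factor on \([2^k,2^{k+1}]\). Therefore \(\ell(t)=t^{(1-d)/2+o(1)}\).
\end{proof}

\end{document}
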